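\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fus}{\mathrm{fus}}
\newcommand\br[1]{\{ #1 \}}
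\newcommand\dgal[1]{\{\!\!\{ #1 \}\!\!\}}

\title[Mixed brackets on bow varieties]{Mixed brackets on bow varieties and\\ a conjecture of H.~Nakajima and D.~Yamakawa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakajima and Yamakawa introduced multiplicative bow varieties in order to compare $K$-theoretic Coulomb branches of affine type $A$ with multiplicative quiver varieties. They conjectured that these varieties are quasi-Hamiltonian reductions, and that the comparison respects the Poisson structures. We prove the quasi-Hamiltonian statements for all dimension vectors, and we identify the Poisson bracket of every such Coulomb branch on the bow variety. The Poisson statement holds when the framing vertices of the quiver are fused into one, and we show that it can fail otherwise. The proofs use brackets that are not skew-symmetric, with a defect prescribed by weights $\pm1$ as in M.~Fairon's mixed double Poisson algebras.
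\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that the Coulomb branch of a quiver gauge theory of affine type $A$ is a quiver variety. Nakajima and Takayama \cite{NT} proved this under a dominance condition, by identifying both spaces with Cherkis' bow varieties \cite{Ch}. The statement has a multiplicative version, which relates $K$-theoretic Coulomb branches \cite{BFN,FT} to the multiplicative quiver varieties of Crawley-Boevey and Shaw \cite{CBS}. Nakajima and Yamakawa obtained it at the level of varieties in the appendix to \cite{BEF}, using \emph{multiplicative bow varieties}.

The two sides carry Poisson brackets of different origins. On the Coulomb branch, the bracket comes from a convolution algebra. On the multiplicative quiver variety, it comes from Van den Bergh's double brackets and quasi-Hamiltonian reduction \cite{VdB1,VdB2}. To compare them, one needs a bracket on the bow varieties that lie in between. These are glued from pieces of two kinds. The first is Van den Bergh's quasi-Hamiltonian space. The second is the \emph{triangle} $\cT(V_1,V_2)$, which consists of the linear maps
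\[
B_1\in\GL(V_1),\quad B_2\in\GL(V_2),\quad A:V_1\to V_2,\quad a:\C\to V_2,\quad b:V_1\to\C
\]
that satisfy two stability conditions (see \S\ref{ss:NY}) and the relation
\begin{equation}\label{Eq:rel}
B_2A-AB_1+ab=0 .
\end{equation}
We reword Conjecture A.14 of \cite{BEF}, and the conjecture stated just before it, as follows.

\begin{conj}[Nakajima--Yamakawa]\label{Conj}\leavevmode
\begin{enumerate}
\item The triangle is a quasi-Hamiltonian space, so that multiplicative bow varieties are quasi-Hamiltonian reductions.
\item The Hanany--Witten transition, which exchanges two adjacent pieces of different kinds, is an isomorphism of quasi-Hamiltonian spaces.
\item The isomorphism between a cobalanced multiplicative bow variety and a multiplicative quiver variety is an isomorphism of quasi-Hamiltonian spaces for the framing torus $T(W)$.
\item Under the dominance condition, the resulting isomorphism between a $K$-theoretic Coulomb branch and a multiplicative quiver variety is Poisson.
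\end{enumerate}
\end{conj}

Part (4) can be read in two ways. One may attach a separate vertex to each framing line, as in part (3). One may also fuse these vertices into a single one, which is the usual way of viewing a framed quiver variety as an unframed one. The two Poisson brackets differ, and the answer depends on the choice.

\begin{thmA}\label{Thm:Conj}
Parts \textup{(1)--(3)} of Conjecture \ref{Conj} hold. Part \textup{(4)} holds for the fused bracket, with the isomorphism normalised as in \eqref{Eq:GKLO}. More generally, every $K$-theoretic Coulomb branch of affine type $A$, dominant or not, is Poisson isomorphic to a multiplicative bow variety with its fused bracket. For the unfused bracket, part \textup{(4)} holds when there are at most two framing lines, and it fails in general.
\end{thmA}

\begin{proof}
Parts (1), (2) and (3) are Corollary \ref{Cor:bow}, Theorem \ref{Thm:HW} and Theorem \ref{Thm:cobal}. The positive statements on Coulomb branches are Theorem \ref{Thm:Coul} and Corollary \ref{Cor:mirror}. The negative one is Proposition \ref{Pr:no}.
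\end{proof}

The additive counterpart of this theorem is due to Nakajima and Takayama \cite{NT}, who used a Poisson bracket of Finkelberg and Rybnikov \cite{FR}. In the multiplicative setting, the closest results that we know concern special dimension vectors. Chalykh and Fairon \cite{CF17} found log-canonical coordinates for cyclic quivers with one framing line, which is the case related to cyclotomic double affine Hecke algebras \cite{BEF}. Arutyunov and Hardi \cite{AH} treated the unframed Coulomb branch with equal ranks, and matched its brackets in local coordinates with those of the spin Ruijsenaars--Schneider system. When $\dim V_1=\dim V_2$, our formulas are close to the brackets of spin variables in \cite{CF20}. When $V_1=0$, the triangle is the product of $\GL(V_2)$ and a Steinberg slice; see \cite{Ba} for the quasi-Poisson geometry of such slices.

Our method comes from Fairon's solution \cite{Fa} of a conjecture of Arthamonov. There, a double bracket is allowed to violate both skew-symmetry and the Jacobi identity, by terms that are prescribed by weights. The modified axioms can be checked on generators, and the defects cancel on traces. We attach the weights to the vector spaces on which the generators act, and call the resulting objects \emph{mixed spaces} (Definition \ref{Def:mix}). The defects then cancel whenever a space of weight $+1$ is glued to a space of weight $-1$, which is how a bow is assembled. Everything rests on the following result.

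\begin{thmA}\label{Thm:MAIN}
Give the weights $+1,-1,+1$ to $V_0=\C$, $V_1$, $V_2$. The triangle $\cT(V_1,V_2)$ is a mixed space with maps $B_0=\det B_1/\det B_2$, $B_1$, $B_2$, for the bracket
\begin{equation}\label{Eq:main}
\begin{gathered}
\dgal{A,a}=A\otimes a,\qquad \dgal{a,a}=a\otimes a,\qquad \dgal{b,A}=-A\otimes b,\\
\dgal{a,b}=-1\otimes AB_1,\qquad \dgal{b,a}=B_2A\otimes 1,
\end{gathered}
\end{equation}
where the four other brackets between $A,a,b$ are zero. This bracket is a non-degenerate bilinear form on every cotangent space.
\end{thmA}

\begin{proof}
Combine Lemma \ref{Lem:def} with Propositions \ref{Pr:Jac} and \ref{Pr:nondeg}.
\end{proof}

The skew-symmetric part of \eqref{Eq:main} is the required quasi-Poisson bracket. The reason for not skew-symmetrising is that each bracket in \eqref{Eq:main} is a single monomial. All the verifications are then short enough to be written out.

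\subsection*{Layout}
In \S\ref{S:back}, we recall the objects of Conjecture \ref{Conj} and state the results that we use. Mixed spaces and their gluing are the subject of \S\ref{S:mix}. Theorem \ref{Thm:MAIN} is proved in \S\ref{S:tri}, and the Hanany--Witten transition is treated in \S\ref{S:HW}. In \S\ref{S:conj}, we make the comparison with quiver varieties and Coulomb branches. The appendix shows that the fusion of the framing vertices cannot be omitted.

\subsection*{Notation}
Varieties are affine and defined over $\C$. Groups are of the form $G=\prod_s\GL(V_s)$, and we call the indices $s$ \emph{vertices}. If $G$ acts on $M$, then $\zeta\in\mathfrak g$ defines the vector field $\zeta_Mf=\frac{d}{dt}f(e^{t\zeta}\cdot-)|_{t=0}$, so that $[\zeta_M,\eta_M]=-[\zeta,\eta]_M$. We also use this notation pointwise when $\zeta$ is a $\mathfrak g$-valued function. Define $\nabla_sf:M\to\End(V_s)$ by $\tr(\zeta\,\nabla_sf)=\zeta_Mf$ for $\zeta\in\End(V_s)$. For example, if $X:V_s\to V_{s'}$ with $s\neq s'$ and $f=\tr(\xi X)$, then $\nabla_{s'}f=X\xi$ and $\nabla_sf=-\xi X$.

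A \emph{bracket} is a $G$-invariant biderivation $\br{-,-}$, not necessarily skew-symmetric. We also view it as a bilinear form on covectors. We put $H_f=\br{f,-}$, and $H^X_\xi=H_{\tr(\xi X)}$ for a matrix-valued function $X$ and a constant matrix $\xi$. If $\xi$ depends on the point, its value is substituted afterwards. As in \cite{VdB1}, the formula $\dgal{X,Y}=P\otimes Q$ means that $H^X_\xi(Y)=P\xi Q$ for all $\xi$. Finally, $x\wedge y=x\otimes y-y\otimes x$.

\section{Quasi-Poisson geometry and bow varieties}\label{S:back}

\subsection{The approaches of Alekseev--Kosmann-Schwarzbach--Meinrenken and Van den Bergh}

We use the normalisation of \cite{VdB1}.

\begin{defn}[\cite{AKSM}]
A \emph{Hamiltonian quasi-Poisson variety} is a $G$-variety $M$ with a skew-symmetric bracket $\pi$ and equivariant maps $\Phi_s:M\to\GL(V_s)$ such that
\begin{align}
\pi(f,\pi(g,h))+\text{cyclic permutations}&=-\tfrac14\textstyle\sum_s\tr\big(\nabla_sf\,[\nabla_sg,\nabla_sh]\big),\label{Eq:Q1}\\
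\pi(\tr(\xi\Phi_s),f)&=-\tfrac12(\xi\Phi_s+\Phi_s\xi)_Mf.\label{Eq:Q2}
\end{align}
It is \emph{non-degenerate} if $M$ is smooth and each tangent space is spanned by the image of $\pi$ and the tangent space to the orbit.
\end{defn}

If $V_s=V_{s'}$, the two vertices can be \emph{fused}. One restricts the action to the diagonal subgroup, takes $\Phi_{s'}\Phi_s$ as the new moment map, and adds to $\pi(f,g)$ the term
\begin{equation}\label{Eq:fus}
\tfrac12\tr(\nabla_sf\,\nabla_{s'}g-\nabla_{s'}f\,\nabla_sg).
\end{equation}
The \emph{reduction} at a vertex $s$ and a scalar $c\in\C^\times$ is $\Phi_s^{-1}(c)/\!/\GL(V_s)$, with the bracket induced by that of invariant functions.

\begin{thm}[{\cite[\S10]{AKSM}}; see \cite{ABM,VdB2} for non-compact groups]\label{Thm:AKSM}
Non-degenerate Hamiltonian quasi-Poisson structures are in natural bijection with the quasi-Hamiltonian structures of \cite{AMM} that have the same moment map. The bijection is compatible with fusion and reduction.
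\end{thm}

We therefore call non-degenerate Hamiltonian quasi-Poisson varieties \emph{quasi-Hamiltonian spaces}. An isomorphism between them is an equivariant isomorphism that preserves $\pi$ and $\Phi$.

Let $\cB(V_1,V_2)$ be the variety of pairs $C:V_1\to V_2$, $D:V_2\to V_1$ such that
\[
B_1=1+DC\qquad\text{and}\qquad B_2=1+CD
\]
are invertible.

\begin{thm}[\cite{VdB1,VdB2}]\label{Thm:VdB}
The variety $\cB(V_1,V_2)$ is a quasi-Hamiltonian space with moment map $(B_1^{-1},B_2)$, for the skew-symmetric bracket
\begin{equation}\label{Eq:VdB}
\dgal{C,C}_\pi=0,\qquad\dgal{D,D}_\pi=0,\qquad\dgal{C,D}_\pi=\tfrac12(1\otimes B_2+B_1\otimes1).
\end{equation}
\end{thm}

A multiplicative quiver variety is obtained by taking one such space for each arrow, fusing them at the vertices of the quiver, and reducing. No reduction is performed at the framing vertices, which have dimension one.

\subsection{The approach of Nakajima--Yamakawa}\label{ss:NY}

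The stability conditions that define $\cT(V_1,V_2)$ are the following.
\begin{enumerate}[label=(S\arabic*)]
\item No nonzero $B_1$-invariant subspace is contained in $\ker A\cap\ker b$.
\item No proper $B_2$-invariant subspace contains $\im A+\im a$.
\end{enumerate}
The group $\GL(V_0)\times\GL(V_1)\times\GL(V_2)$ acts by change of bases, where $V_0=\C$ is the \emph{framing line}.

\begin{lem}[\cite{Ta,NT}]\label{Lem:basic}
On $\cT(V_1,V_2)$, the map $A$ has maximal rank and the differential of \eqref{Eq:rel} is surjective. The variety $\cT(V_1,V_2)$ is smooth and affine.
\end{lem}

\begin{proof}
We recall the argument. If $Ax=0$ and $\phi A=0$ for some $\phi\in V_2^*$, then $(\phi a)(bx)=0$ by \eqref{Eq:rel}. So either $b$ vanishes on $\ker A$, or $a\in\im A$. In the first case $\ker A$ is $B_1$-invariant, hence zero. In the second case $\im A$ is $B_2$-invariant, hence equal to $V_2$.

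If $\nu:V_2\to V_1$ annihilates the image of the differential, then $A\nu=0$, $b\nu=0$ and $\nu B_2=B_1\nu$. Hence $\im\nu=0$ by (S1).

Suppose that $e=\dim V_2-\dim V_1\ge0$. As $B_2\im A\subset\im A+\C a$, stability is equivalent to $\det(A,a,B_2a,\dots,B_2^{e-1}a)\neq0$. This defines an affine open subset. The case $e<0$ is dual.
\end{proof}

A \emph{bow diagram} is an oriented circle with $n\ge1$ marks $\times$ and any number of marks $\circ$. Each segment $\sigma$ between consecutive marks carries a vector space $V_\sigma$ and a scalar $q_\sigma\in\C^\times$. To each $\times$ we attach $\cT(V_1,V_2)$, and to each $\circ$ we attach $\cB(V_1,V_2)$, where $V_1$ and $V_2$ are the spaces before and after the mark. In the product of these pieces, we impose for every $\sigma$ the equation
\begin{equation}\label{Eq:glue}
B_1(\text{mark after }\sigma)=q_\sigma\,B_2(\text{mark before }\sigma).
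\end{equation}
The \emph{multiplicative bow variety} $\cM$ is the affine quotient of this locus by $\prod_\sigma\GL(V_\sigma)$. The framing lines give an action of $T(W)=(\C^\times)^n$ on $\cM$. The automorphisms
\begin{equation}\label{Eq:scale}
(B_1,B_2,A,a,b)\mapsto(cB_1,cB_2,A,a,cb),\qquad c\in\C^\times,
\end{equation}
of a triangle allow us to move the scalars $q_\sigma$ across a mark $\times$. The diagram is \emph{balanced} if the dimension does not jump at any $\circ$, and \emph{cobalanced} if it does not jump at any $\times$.

\subsubsection*{The Hanany--Witten transition}
Assume that $\dim V_2+\dim\tilde V_2=\dim E$, where $E=V_1\oplus V_3\oplus\C$. Let $X$ be obtained by gluing $\cB(V_1,V_2)$ to $\cT(V_2,V_3)$ along $V_2$. Let $\tilde X$ be obtained by gluing $\cT(V_1,\tilde V_2)$ to $\cB(\tilde V_2,V_3)$ along $\tilde V_2$. In both cases we take $q=1$. We index the maps $B$ by the space on which they act, and we put a tilde on the other maps of $\tilde X$. By (S1) and (S2), the maps
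\[
\iota=(D,A,b)^{t}:V_2\to E,\qquad p=(-\tilde A,\tilde D,\tilde a):E\to\tilde V_2
\]
are respectively injective and surjective. So $X$ and $\tilde X$ are quotients by free actions. Consider the maps
\begin{equation}\label{Eq:emb}
(\im\iota,\ AC,\ a,\ bC,\ B_1,\ B_3)\qquad\text{and}\qquad(\ker p,\ \tilde C\tilde A,\ \tilde C\tilde a,\ \tilde b,\ B_1,\ B_3)
\end{equation}
from $X$ and $\tilde X$ to the product of a Grassmannian of $E$ and a space of matrices. They are embeddings, because $C$ and $\tilde C$ are recovered from $\iota C=(B_1-1,AC,bC)^t$ and $\tilde Cp=(-\tilde C\tilde A,B_3-1,\tilde C\tilde a)$.

\begin{prop}[{\cite[Prop.~7.1]{NT}, \cite[App.~A]{BEF}}]\label{Pr:HW}
The two embeddings \eqref{Eq:emb} have the same image.
\end{prop}

Our equations are those of \cite{NT} after changing the sign of $D$ and shifting all the $B$'s by $1$. The resulting isomorphism $X\simeq\tilde X$ is the \emph{Hanany--Witten transition}. The dominance condition of \cite{NT,BEF} guarantees that a balanced diagram can be made cobalanced by such transitions, and this is all that we need to know about it.

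\subsubsection*{Coulomb branches}
Take a balanced diagram, and number the marks $\times$ in order by $i\in\Z/n$. We write $a^{(i)}$, $b^{(i)}$, and so on, for the maps of the $i$-th triangle. On the arc from the $i$-th to the $(i+1)$-st mark $\times$, let $d_i$ be the common dimension, $m_i$ the number of marks $\circ$, $t_i$ the product of the $q_\sigma$, and $C^{(i)}$ the composite of the maps $C$. Then
\begin{equation}\label{Eq:inter}
B_1^{(i+1)}C^{(i)}=t_i\,C^{(i)}B_2^{(i)}.
\end{equation}
Where $B_2^{(i)}$ has distinct eigenvalues $w_{ik}$, with spectral projectors $\Pi_{ik}$, put
\[
y_{ik}=b^{(i+1)}C^{(i)}\Pi_{ik}\,a^{(i)},\qquad 1\le k\le d_i.
\]
These functions vanish if $n=1$ and $t_1=1$. In this \emph{exceptional case}, put $y_{k}=\tr(\Pi_{k}AC)$ instead.

Let $\cM_C$ be the $K$-theoretic Coulomb branch \cite{BFN,FT} of the group $\prod_i\GL(d_i)$ and the representation $\bigoplus_i\Hom(\C^{d_i},\C^{d_{i+1}})\oplus\Hom(\C^{m_i},\C^{d_i})$, with flavour parameters determined by the $q_\sigma$. Localisation embeds its quantisation into an algebra of difference operators, see \cite[\S5]{BFN} and \cite[\S8]{FT}. This gives coordinates $(w_{ik},u_{ik})$ on a dense open subset of $\cM_C$, up to permutations of the second index. The only nonzero Poisson brackets between them are
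\begin{equation}\label{Eq:can}
\pi_C(u_{ik},w_{ik})=-\pi_C(w_{ik},u_{ik})=u_{ik}w_{ik}.
\end{equation}
This also fixes the overall scale of $\pi_C$.

\begin{thm}[{\cite[Prop.~A.2]{BEF}, following \cite[\S6]{NT}}]\label{Thm:NY}
There is an isomorphism of varieties $\cM\simeq\cM_C$ which identifies the functions $w_{ik}$, and under which
\begin{equation}\label{Eq:GKLO}
y_{ik}=g_{ik}u_{ik},\qquad g_{ik}=\frac{\prod_{l}\big(1-w_{i+1,l}/(t_iw_{ik})\big)}{\prod_{l\neq k}(1-w_{il}/w_{ik})}.
\end{equation}
In the exceptional case, $y_k=u_k$.
\end{thm}

\begin{rem}\label{Rem:norm}
The $g_{ik}u_{ik}$ are the summands of the fundamental monopole operators. Euler classes in $K$-theory depend on conventions up to a unit, so other conventions multiply $g_{ik}$ by a factor $c_i\,w_{ik}^{e_i}\prod_{j,l}w_{jl}^{e_{ij}}$. This does not affect Theorem \ref{Thm:NY}. Indeed, multiplying $A^{(i)}$ and $a^{(i)}$ on the left by $c_i(B_2^{(i)})^{e_i}\prod_j(\det B_2^{(j)})^{e_{ij}}$ is an automorphism of $\cM$ that multiplies $y_{ik}$ by this factor. These automorphisms are not all Poisson, so a normalisation must be chosen in part (4) of Conjecture \ref{Conj}. We choose \eqref{Eq:GKLO}.
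\end{rem}

\subsection{The approach of Fairon}\label{ss:Fa}

Building on work of Arthamonov \cite{Art} and Goncharov--Gubarev \cite{GG}, Fairon \cite{Fa} considers double brackets on a free algebra whose generators $v_i$ have weights $\lambda_i$, and which satisfy
\begin{equation}\label{Eq:Fa}
\dgal{v_i,v_j}+\dgal{v_j,v_i}^\circ=\frac{\lambda_i+\lambda_j}{2}(v_i\otimes v_j-v_j\otimes v_i)+\frac{\lambda_i-\lambda_j}{2}(1\otimes v_iv_j-v_jv_i\otimes1).
\end{equation}
Here $\circ$ exchanges the tensor factors. He also prescribes the double Jacobiator on generators, as an expression that is linear in the bracket \cite[Def.~4.1]{Fa}. His main theorem implies that these two conditions give a Poisson bracket on conjugation-invariant functions of matrices.

Suppose that the weights are $\pm1$. Represent a generator of weight $+1$ by a map $V_1\to V_2$, and a generator of weight $-1$ by a map $V_2\to V_1$. Then \eqref{Eq:Fa} becomes
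\[
\br{f,g}+\br{g,f}=\tr(\nabla_2f\,\nabla_2g)-\tr(\nabla_1f\,\nabla_1g).
\]
If we now identify $V_1$ with $V_2$, an invariant function satisfies $\nabla_1f=-\nabla_2f$, and the defect disappears. We use Fairon's cancellation in this form.

\section{Mixed spaces}\label{S:mix}

\subsection{Definition}

Fix weights $\lambda_s\in\{\pm1\}$, and put $\nabla^\lambda f=\sum_s\lambda_s\nabla_sf\in\mathfrak g$. For a bracket on $M$, define
\begin{equation}\label{Eq:J}
\cJ(f,g,h)=\br{f,\br{g,h}}-\br{g,\br{f,h}}-\br{\br{f,g},h}+\br{\zeta_Mf,h}\big|_{\zeta=\nabla^\lambda g}.
\end{equation}
The last term is computed for constant $\zeta$ before the substitution. It plays the role of the prescribed Jacobiator of \cite{Fa}.

\begin{defn}\label{Def:mix}
A \emph{mixed space} is a $G$-variety $M$ with a bracket and equivariant maps $B_s:M\to\GL(V_s)$, such that $\cJ=0$ and
\begin{align}
\br{f,g}+\br{g,f}&=\textstyle\sum_s\lambda_s\tr(\nabla_sf\,\nabla_sg)=(\nabla^\lambda g)_Mf,\label{Eq:D}\\
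\br{f,B_s}&=\lambda_s(\nabla_sf)B_s.\label{Eq:M}
\end{align}
\end{defn}

Since $\nabla_s\tr(\xi B_s)=[B_s,\xi]$, the identities \eqref{Eq:D} and \eqref{Eq:M} give
\begin{equation}\label{Eq:M2}
H^{B_s}_\xi=-\lambda_s(\xi B_s)_M.
\end{equation}
Conversely, \eqref{Eq:M} and \eqref{Eq:M2} imply \eqref{Eq:D} when $g$ is an entry of $B_s$.

Adding a symmetric tensor of this kind to a quasi-Poisson bivector is an idea that also appears in the work of Massuyeau--Turaev \cite{MT} and Li-Bland--\v Severa \cite{LS} on surfaces. The latter paper also glues vertices of opposite signs. The next three statements are formal, and we prove them in the form that we need.

\begin{prop}\label{Pr:equiv}
Let $\br{-,-}$ be a bracket satisfying \eqref{Eq:D}, and put $\pi(f,g)=\frac12(\br{f,g}-\br{g,f})$. Then $\cJ$ is the left-hand side of \eqref{Eq:Q1} minus its right-hand side. In particular, $\cJ$ is an alternating triderivation. Moreover, the maps $B_s$ make $M$ a mixed space if and only if $\pi$ is a Hamiltonian quasi-Poisson structure with moment map $\Phi_s=B_s^{\lambda_s}$.
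\end{prop}

\begin{proof}
Choose an orthonormal basis $(e_c)$ of $\mathfrak g$ adapted to the vertices. Let $\lambda_c$ be the weight of $e_c$, and write $f_c=(e_c)_Mf$. Then $\br{f,g}=\pi(f,g)+\frac12\sum_c\lambda_cf_cg_c$. We sort the terms of \eqref{Eq:J} by their degree in $\pi$. Those of degree two give the left-hand side of \eqref{Eq:Q1}.

As $\pi$ is invariant, the terms of degree one in $\br{f,\br{g,h}}$ and in $\br{\br{f,g},h}$ are respectively
\begin{gather*}
\tfrac12\textstyle\sum_c\lambda_c\big(h_c\pi(f,g_c)+g_c\pi(f,h_c)+f_c\pi(g_c,h)+f_c\pi(g,h_c)\big),\\
\tfrac12\textstyle\sum_c\lambda_c\big(g_c\pi(f_c,h)+f_c\pi(g_c,h)+h_c\pi(f_c,g)+h_c\pi(f,g_c)\big).
\end{gather*}
So the first three terms of \eqref{Eq:J} contribute $-\sum_c\lambda_cg_c\pi(f_c,h)$, and this is cancelled by the fourth.

Let $\mathsf f,\mathsf g,\mathsf h$ be the values of $\nabla^\lambda f,\nabla^\lambda g,\nabla^\lambda h$ at a given point. At that point, the terms of degree zero add up to
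\[
\tfrac14\big([\mathsf f_M,\mathsf h_M]g+[\mathsf f_M,\mathsf g_M]h+[\mathsf h_M,\mathsf g_M]f\big)=\tfrac14\textstyle\sum_s\lambda_s^2\tr\big(\nabla_sf\,[\nabla_sg,\nabla_sh]\big).
\]
This proves the first claim. Finally, \eqref{Eq:M} is equivalent to $\pi(\tr(\xi B_s),f)=-\frac{\lambda_s}{2}(\xi B_s+B_s\xi)_Mf$, which is \eqref{Eq:Q2} for $\Phi_s=B_s^{\lambda_s}$.
\end{proof}

\begin{lem}\label{Lem:JB}
If \eqref{Eq:D} and \eqref{Eq:M} hold, then $\cJ(f,g,B_s)=0$.
\end{lem}

\begin{proof}
By invariance, $\nabla_s\br{f,g}=\br{\nabla_sf,g}+\br{f,\nabla_sg}$. Applying \eqref{Eq:M} to each term of \eqref{Eq:J}, we get, with $\zeta=\nabla^\lambda g$,
\[
\cJ(f,g,B_s)B_s^{-1}=[\nabla_sg,\nabla_sf]-\lambda_s\big(\br{g,\nabla_sf}+\br{\nabla_sf,g}\big)+\lambda_s\nabla_s(\zeta_Mf).
\]
By \eqref{Eq:D}, the expression in the large parentheses is $\zeta_M\nabla_sf$. Now $\nabla_s(\zeta_Mf)-\zeta_M\nabla_sf=-[\zeta_s,\nabla_sf]$ and $\zeta_s=\lambda_s\nabla_sg$, so the sum is zero.
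\end{proof}

\begin{exmp}\label{Ex:B}
Give the weights $-1$ and $+1$ to $V_1$ and $V_2$. On $\cB(V_1,V_2)$, the bracket
\begin{equation}\label{Eq:CD}
H^C_\xi(C)=0,\qquad H^C_\xi(D)=\xi B_2,\qquad H^D_\eta(C)=-\eta B_1,\qquad H^D_\eta(D)=0
\end{equation}
satisfies \eqref{Eq:D}, and its skew-symmetric part is \eqref{Eq:VdB}. So it defines a mixed space. Its quadratic part is one of the brackets of weight $(1,-1)$ in \cite[Ex.~6.1]{Fa}.
\end{exmp}

\subsection{Gluing}

A product of mixed spaces is a mixed space for the product group.

\begin{prop}\label{Pr:glue}
Let $M$ be a mixed space with vertices $s,s'$ such that $V_s=V_{s'}=V$, $\lambda_s=1$ and $\lambda_{s'}=-1$. Let $Z$ be the locus $B_{s'}=qB_s$, where $q\in\C^\times$, and let $\GL(V)$ act diagonally.
\begin{enumerate}
\item The bracket of invariant functions makes $Z/\!/\GL(V)$ a mixed space for the remaining vertices.
\item Its skew-symmetric part is obtained from that of $M$ by fusing $s$ with $s'$ and reducing.
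\item Suppose that $M$ is smooth and that the action on $Z$ is free. Then the bracket of two covectors on the quotient is the bracket on $M$ of any extensions of their pull-backs to $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f,g$ be $\GL(V)$-invariant, so that $\nabla_{s'}=-\nabla_s$ on them. The components of $\nabla^\lambda g$ at $s$ and $s'$ are then equal, so together they annihilate $f$. Hence these two vertices drop out of \eqref{Eq:J} and \eqref{Eq:D}. By \eqref{Eq:M},
\begin{equation}\label{Eq:tang}
\br{f,B_{s'}-qB_s}=(\nabla_sf)(B_{s'}-qB_s).
\end{equation}
So $\br{f,g}$ vanishes on $Z$ whenever $g$ does. The same holds for $\br{g,f}$ by \eqref{Eq:D}, because the remaining groups preserve $Z$. This proves (1). The term \eqref{Eq:fus} vanishes on invariant functions, which gives (2).

By \eqref{Eq:M2}, the vector field attached to the covector $\tr(\xi\,d(B_{s'}-qB_s))$ at a point of $Z$ is the diagonal action of $\xi B_{s'}$. For a free action these covectors are therefore independent, and they span the conormal space of $Z$. They pair to zero, on either side, with every covector that annihilates the orbit. On one side this is what we have just seen, and on the other it is the pointwise form of \eqref{Eq:tang}. This proves (3).
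\end{proof}

\section{Triangles}\label{S:tri}

In this section $\cT=\cT(V_1,V_2)$ and $(\lambda_0,\lambda_1,\lambda_2)=(1,-1,1)$. We use constants $\xi:V_2\to V_1$, $\alpha\in V_2^*$ and $\beta\in V_1$.

\subsection{Preparation}

On the space of all quintuples $(A,a,b,B_1,B_2)$, define a bracket by \eqref{Eq:M2} for $s=1,2$ and by the following table.
\begin{equation}\label{Eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & A & a & b & B_1 & B_2\\ \hline
H^A_\xi & 0 & A\xi a & 0 & \xi AB_1 & A\xi B_2\\
H^a_\alpha & 0 & a\alpha a & -\alpha AB_1 & 0 & a\alpha B_2\\
H^b_\beta & -A\beta b & B_2A\beta & 0 & \beta bB_1 & 0
\end{array}
\end{equation}
The first three columns are \eqref{Eq:main}. The bracket is invariant under the group and under \eqref{Eq:scale}.

\begin{lem}\label{Lem:def}
This bracket restricts to $\cT$, where it satisfies \eqref{Eq:D} and \eqref{Eq:M}.
\end{lem}

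\begin{proof}
For the functions $\tr(\xi A)$, $\alpha a$ and $b\beta$, the triple $(\nabla_0,\nabla_1,\nabla_2)$ is respectively
\begin{equation}\label{Eq:nabla}
(0,-\xi A,A\xi),\qquad(-\alpha a,0,a\alpha),\qquad(b\beta,-\beta b,0).
\end{equation}
So the last two columns of \eqref{Eq:table} are \eqref{Eq:M} for $s=1,2$. When $f$ is an entry of $B_1$ or $B_2$, the same identity follows from \eqref{Eq:M2}. Thus \eqref{Eq:M} holds for $s=1,2$, and \eqref{Eq:D} holds when one argument is an entry of $B_1$ or $B_2$.

For the pairs $(A,A)$, $(A,a)$, $(A,b)$, $(a,a)$, $(b,b)$ and $(a,b)$, the right-hand side of \eqref{Eq:D} is
\[
0,\qquad\alpha A\xi a,\qquad-b\xi A\beta,\qquad2(\alpha a)(\alpha'a),\qquad0,\qquad-\alpha ab\beta.
\]
The table gives the same values for the first five pairs. For the last pair it gives $\alpha(B_2A-AB_1)\beta$. So \eqref{Eq:D} holds at the points of $\cT$.

Put $\mathsf r=B_2A-AB_1+ab$. From the table,
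\[
H^A_\xi(\mathsf r)=A\xi\mathsf r,\qquad H^a_\alpha(\mathsf r)=a\alpha\mathsf r,\qquad H^b_\beta(\mathsf r)=0.
\]
The vector fields \eqref{Eq:M2} are tangent to the orbits. Hence $\br{f,\mathsf r}=0$ on $\cT$ for every $f$. By \eqref{Eq:D}, we also have $\br{\mathsf r,f}=0$ on $\cT$. So the bracket restricts to $\cT$.

Finally, $\br{f,\log B_0}=-\tr\nabla_1f-\tr\nabla_2f$. This equals $\nabla_0f$ because the scalars act trivially, which proves \eqref{Eq:M} for $s=0$.
\end{proof}

\subsection{Jacobi identity}

\begin{prop}\label{Pr:Jac}
We have $\cJ=0$ on $\cT$.
\end{prop}

\begin{proof}
By Proposition \ref{Pr:equiv} and Lemma \ref{Lem:JB}, it suffices to take the three arguments among the entries of $A,a,b$, in an order of our choice. So we may assume that the first two come from the same matrix, or that the three come from $A,a,b$ in this order. If $f=\tr(\xi X)$ with $X:V_s\to V_{s'}$, and $\zeta=\nabla^\lambda g$, then
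\[
\cJ(f,g,-)=[H_f,H_g]-H_{\br{f,g}}+H^X_{\tilde\xi},\qquad\tilde\xi=\xi\zeta_{s'}-\zeta_s\xi.
\]
We read $\zeta$ from \eqref{Eq:nabla}.

\emph{Case $f=\tr(\xi A)$, $g=\tr(\eta A)$.} Here $\br{f,g}=0$ and $\tilde\xi=\xi A\eta-\eta A\xi$. All the terms vanish on $A$ and $b$. As $H_fH_g(a)=A\eta A\xi a$, we have $[H_f,H_g](a)=-A\tilde\xi a=-H^A_{\tilde\xi}(a)$.

\emph{Case $f=\alpha a$, $g=\alpha'a$.} Here $\br{f,g}=fg$ and $\tilde\xi=f\alpha'+g\alpha$, so $H_{\br{f,g}}=H^a_{\tilde\xi}$. The operator $H_fH_g$ sends $A,a,b$ to $0,2fga,0$, which is symmetric in $f$ and $g$.

\emph{Case $f=b\beta$, $g=b\beta'$.} Here $\br{f,g}=0$ and $\tilde\xi=g\beta-f\beta'$. The operator $H_fH_g$ sends $A,a,b$ to $gA\beta b,\,-gB_2A\beta,\,0$. So it agrees with $-gH^b_\beta$ on these matrices, and $[H_f,H_g]$ agrees with $-H^b_{\tilde\xi}$.

\emph{Case $f=\tr(\xi A)$, $g=\alpha a$, evaluated on $b$.} We have $H_gH_f(b)=0=H^A_{\tilde\xi}(b)$ and $H_fH_g(b)=-\alpha A\xi AB_1$. As $\br{f,g}=\alpha A\xi a$, we also have $H_{\br{f,g}}(b)=-\alpha A\xi AB_1$.
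\end{proof}

\subsection{Non-degeneracy}

\begin{prop}\label{Pr:nondeg}
The bracket is non-degenerate at every point of $\cT$.
\end{prop}

\begin{proof}
Take a covector
\[
\theta=\tr(\xi\,dA)+\alpha\,da+db\,\beta+\tr(\xi_1dB_1)+\tr(\xi_2dB_2),
\]
and suppose that its vector field $H^A_\xi+H^a_\alpha+H^b_\beta+(\xi_1B_1)_\cT-(\xi_2B_2)_\cT$ is zero. We must show that $\theta=\tr(\nu\,d\mathsf r)$ for some $\nu:V_2\to V_1$.

Evaluate the vector field on $B_1$, $B_2$ and $b$, and cancel the invertible factor on the right. This gives
\begin{equation}\label{Eq:k1}
\xi A+\beta b=[B_1,\xi_1],\qquad A\xi+a\alpha=[\xi_2,B_2],\qquad\alpha A+b\xi_1=0.
\end{equation}
By the second equation, the value on $a$ is $B_2(A\beta-\xi_2a)$. Once this is zero, \eqref{Eq:rel} shows that the value on $A$ is $-(\xi_2A+A\xi_1)B_1$. Therefore
\begin{equation}\label{Eq:k2}
A\beta=\xi_2a,\qquad\xi_2A+A\xi_1=0.
\end{equation}

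We construct the graph of $\nu$ inside $V_1\oplus V_2$. Put
\[
\mathsf B=\begin{pmatrix}B_1&\xi\\0&B_2\end{pmatrix},\quad
j_1=\begin{pmatrix}-\xi_1\\A\end{pmatrix},\quad
j_0=\begin{pmatrix}\beta\\a\end{pmatrix},\quad
\kappa_2=(A,\,-\xi_2),\quad\kappa_0=(b,\,-\alpha).
\]
Equations \eqref{Eq:rel}, \eqref{Eq:k1} and \eqref{Eq:k2} say that
\begin{equation}\label{Eq:k3}
\mathsf Bj_1=j_1B_1-j_0b,\qquad\kappa_2\mathsf B=B_2\kappa_2+a\kappa_0,\qquad\kappa_2j_1=0,\quad\kappa_0j_1=0,\quad\kappa_2j_0=0.
\end{equation}
For $k\ge0$, substituting $ab=AB_1-B_2A$ gives the telescoping sum
\[
\sum_{i+j=k-1}bB_1^i\xi B_2^ja=\tr(\xi AB_1^k)-\tr(A\xi B_2^k).
\]
It follows that
\[
\kappa_0\mathsf B^kj_0=\tr\big((\xi A+\beta b)B_1^k\big)-\tr\big((A\xi+a\alpha)B_2^k\big),
\]
and both traces vanish by \eqref{Eq:k1}. By induction, \eqref{Eq:k3} then gives $\kappa_2\mathsf B^kj_0=0$ for all $k$. So the subspace $U=\im j_1+\sum_k\C\,\mathsf B^kj_0$ is $\mathsf B$-invariant, and it is annihilated by $\kappa_0$ and $\kappa_2$.

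By (S1), we have $U\cap V_1=0$. By (S2), the projection of $U$ to $V_2$ is surjective. Hence $U$ is the graph of a map $\nu:V_2\to V_1$. The properties of $U$ now read
\[
\xi=\nu B_2-B_1\nu,\qquad\xi_1=-\nu A,\qquad\beta=\nu a,\qquad\xi_2=A\nu,\qquad\alpha=b\nu.
\]
This is the equality $\theta=\tr(\nu\,d\mathsf r)$.
\end{proof}

\begin{cor}\label{Cor:bow}
The triangle is a quasi-Hamiltonian $\C^\times\times\GL(V_1)\times\GL(V_2)$-space with moment map $(\det B_1/\det B_2,\,B_1^{-1},\,B_2)$. Every multiplicative bow variety is the quasi-Hamiltonian reduction of the fusion of its pieces.
\end{cor}

\begin{proof}
By Proposition \ref{Pr:equiv}, the skew-symmetric part $\pi$ is a Hamiltonian quasi-Poisson structure with this moment map. By \eqref{Eq:D}, the difference $H_f-\pi(f,-)$ is tangent to the orbits. So $\pi$ is non-degenerate by Proposition \ref{Pr:nondeg}. On each segment of a bow diagram, a vertex of weight $+1$ meets a vertex of weight $-1$. The last claim thus follows from Proposition \ref{Pr:glue}.
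\end{proof}

Only the abelian group $T(W)$ still acts on $\cM$, so the reduced bracket $\pi$ is Poisson. Let $\vartheta_1,\dots,\vartheta_n$ be the vector fields generating this action, in the order of the marks $\times$. By \eqref{Eq:fus}, fusing the framing vertices in this order gives the Poisson bracket
\begin{equation}\label{Eq:pifus}
\pi^\fus=\pi-\tfrac12\sum_{1\le i<j\le n}\vartheta_i\wedge\vartheta_j.
\end{equation}
The scalars act trivially, so $\sum_i\vartheta_i=0$ on $\cM$. Hence $\pi^\fus$ only depends on the cyclic order of the marks $\times$, and $\pi^\fus=\pi$ if $n\le2$.

\section{The Hanany--Witten transition}\label{S:HW}

By Proposition \ref{Pr:glue}, the varieties $X$ and $\tilde X$ of \S\ref{ss:NY} are mixed spaces, with weights $+1,-1,+1$ on $V_0,V_1,V_3$.

\begin{thm}\label{Thm:HW}
The Hanany--Witten transition $X\simeq\tilde X$ is an isomorphism of mixed spaces, and hence of quasi-Hamiltonian spaces.
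\end{thm}

\begin{proof}
The transition is equivariant and preserves $B_1$ and $B_3$. It also preserves $B_0$, which equals $\det B_1/\det B_3$ on both sides. Write
\[
\hat A=AC=\tilde C\tilde A,\qquad\hat a=a=\tilde C\tilde a,\qquad\hat b=bC=\tilde b.
\]
By \eqref{Eq:emb}, the cotangent spaces are spanned by the differentials of the entries of $B_1,B_3,\hat A,\hat a,\hat b$, together with the covectors that come from the Grassmannian. Since $p\iota=0$, the latter are
\[
\theta_\phi=\tr(\phi\,p\,d\iota)=-\tr(\phi\,dp\,\iota),\qquad\phi:\tilde V_2\to V_2.
\]
The two brackets agree when one argument comes from $B_1$ or $B_3$, by \eqref{Eq:M} and \eqref{Eq:M2}. By \eqref{Eq:D}, it is enough to compare each remaining pair in one order. We compute with Proposition \ref{Pr:glue}(3).

The entries of $C$ have zero brackets with each other, and so do those of $\tilde C$. Moreover $B_2C=CB_1$ and $\tilde C\tilde B_2=B_3\tilde C$. It follows from \eqref{Eq:table} that, on both sides, the brackets between $\hat A,\hat a,\hat b$ are given by \eqref{Eq:main} with $(A,a,b,B_1,B_2)$ replaced by $(\hat A,\hat a,\hat b,B_1,B_3)$.

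It remains to compare the vector fields attached to $\theta_\phi$, which we denote by a dot. On $X$, the vector field is $H^D_{-\phi\tilde A}+H^A_{\phi\tilde D}+H^b_{\phi\tilde a}$. By \eqref{Eq:CD} and \eqref{Eq:table},
\[
\dot C=\phi\tilde AB_1,\quad\dot D=0,\quad\dot A=-A\phi\tilde ab,\quad\dot a=A\phi\tilde Da+B_3A\phi\tilde a,\quad\dot b=0.
\]
Using $\tilde AB_1-\tilde a\tilde b=\tilde B_2\tilde A$, we obtain
\begin{equation}\label{Eq:HWfield}
p\,\dot\iota=-\tilde DA\phi\tilde ab,\quad\dot{\hat A}=A\phi\tilde B_2\tilde A,\quad\dot{\hat a}=A\phi\tilde Da+B_3A\phi\tilde a,\quad\dot{\hat b}=b\phi\tilde AB_1.
\end{equation}
On $\tilde X$, the vector field is $H^{\tilde A}_{D\phi}+H^{\tilde D}_{-A\phi}+H^{\tilde a}_{-b\phi}$. As $p\iota=0$ reads $\tilde AD-\tilde ab=\tilde DA$, it is given by
\[
\dot{\tilde C}=A\phi\tilde B_2,\quad\dot{\tilde D}=0,\quad\dot{\tilde A}=0,\quad\dot{\tilde a}=\tilde DA\phi\tilde a,\quad\dot{\tilde b}=b\phi\tilde AB_1.
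\]
So $-\dot p\,\iota$, $\dot{\hat A}$ and $\dot{\hat b}$ take the values in \eqref{Eq:HWfield}. Finally,
\[
\dot{\hat a}=A\phi(1+\tilde D\tilde C)\tilde a+(B_3-1)A\phi\tilde a=A\phi\tilde Da+B_3A\phi\tilde a,
\]
which also agrees with \eqref{Eq:HWfield}.
\end{proof}

The gluings in a bow can be performed in any order, and \eqref{Eq:scale} allows us to assume that $q_\sigma=1$ on a given segment next to a mark $\times$. A transition does not change the cyclic order of the marks $\times$. So the induced isomorphism of bow varieties preserves both $\pi$ and $\pi^\fus$.

\section{Quiver varieties, Coulomb branches and the conjecture}\label{S:conj}

\subsection{Cobalanced diagrams}

By Lemma \ref{Lem:basic}, a triangle with $\dim V_1=\dim V_2$ is stable exactly when $A$ is invertible.

\begin{prop}\label{Pr:fusion}
Let $M$ be a mixed space with a vertex $s$ of weight $+1$, and put $V=V_s$. Glue $s$ to the vertex $1$ of $\cT(V,V)$, with $q=1$. Then
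\[
(x,A,a,b,B_1,B_2)\mapsto(A\cdot x,\ I,\ J),\qquad I=a,\quad J=-b(AB_1)^{-1},
\]
identifies the result, as a Hamiltonian quasi-Poisson variety, with the fusion of $M$ and $\cB(\C,V)$ whose moment map is $(1+IJ)B_s$ at $V$ and $(1+JI)^{-1}$ at $\C$.
\end{prop}

\begin{proof}
Each orbit has a unique point with $A=1$. There, \eqref{Eq:rel} reads $B_2=(1+IJ)B_s$, and so $B_0=(1+JI)^{-1}$. This gives an equivariant isomorphism of varieties that matches the moment maps.

From \eqref{Eq:table}, we have
\[
H^A_\xi(I)=A\xi I,\quad H^A_\xi(J)=-JA\xi,\quad H^a_\alpha(I)=I\alpha I,\quad H^a_\alpha(J)=\alpha,\quad H^b_\beta(J)=H^{B_1}_{\xi_1}(J)=0.
\]
We work at $A=1$. For a function $f$ on $M$, put $\hat f=f(A\cdot x)$. Then $H_{\hat f}=H_f+H^A_{\nabla_sf}$. Therefore $\br{\hat f,\hat g}=\br{f,g}$, and $\br{\hat f,h}=\tr(\nabla_sf\,\nabla_2h)$ for every function $h$ of $I$ and $J$. By \eqref{Eq:D}, it follows that $\br{h,\hat f}=0$. So $\pi(\hat f,h)=\frac12\tr(\nabla_sf\,\nabla_2h)$, which is the fusion term \eqref{Eq:fus}.

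For $\gamma\in V$, the $dA$-component of $d(J\gamma)$ is $-\tr(\gamma J\,dA)$. Hence $\br{J\gamma,J}=J\gamma J$. So the bracket is symmetric on the entries of $I$ and on the entries of $J$, and $\pi$ vanishes on these pairs. Finally $\br{\alpha I,J\gamma}=\alpha\gamma$, and \eqref{Eq:D} gives
\[
\pi(\alpha I,J\gamma)=\alpha\gamma+\tfrac12\big(\alpha IJ\gamma+(JI)\alpha\gamma\big).
\]
This is \eqref{Eq:VdB} for $(C,D)=(I,J)$.
\end{proof}

Take a cobalanced diagram with at least one mark $\circ$. Its quiver has a vertex for each arc between consecutive marks $\circ$, an arrow for each $\circ$, and a framing arrow for each $\times$. Using \eqref{Eq:scale}, we move all the scalars of an arc to its last segment.

\begin{thm}\label{Thm:cobal}
The multiplicative bow variety of this diagram is isomorphic to the multiplicative quiver variety defined by the relations
\begin{equation}\label{Eq:mpa}
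(1+I_rJ_r)\cdots(1+I_1J_1)(1+CD)(1+D'C')^{-1}=q^{-1},
\end{equation}
one for each arc. Here $r$ is the number of marks $\times$ on the arc, $q$ is its scalar, and $(C,D)$, $(C',D')$ belong to the marks $\circ$ at its two ends. The isomorphism preserves $\pi$, the action of $T(W)$ and its moment map.
\end{thm}

\begin{proof}
On each arc, start from the vertex of weight $+1$ of the first mark $\circ$, and glue the triangles one at a time. By Proposition \ref{Pr:fusion}, each step is a fusion with a copy of $\cB(\C,V)$. By Proposition \ref{Pr:glue}(2), the last gluing is a fusion followed by the reduction \eqref{Eq:mpa}. This is Van den Bergh's construction of the multiplicative quiver variety.
\end{proof}

Other conventions for the signs and the order of the factors in \eqref{Eq:mpa} are related to this one by the standard isomorphisms that reverse an arrow or exchange two factors of a fusion product \cite{AMM,Ya}.

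\subsection{Balanced diagrams}

We use the notation of Theorem \ref{Thm:NY}. We work on the dense open subset where the denominators below do not vanish, with the eigenvalues ordered locally.

\begin{lem}\label{Lem:coord}
We have $\pi(w_{ik},w_{jl})=0$ and $\pi(y_{ik},w_{jl})=\delta_{ij}\delta_{kl}\,y_{ik}w_{ik}$. In the exceptional case, $\pi(y_k,y_l)=0$. Otherwise, for $(i,k)\neq(j,l)$,
\begin{equation}\label{Eq:yy}
\frac{\pi(y_{ik},y_{jl})}{y_{ik}y_{jl}}=\delta_{ij}\frac{w_{jl}+w_{ik}}{w_{jl}-w_{ik}}
+\delta_{j,i+1}\Big(\frac{w_{jl}}{t_iw_{ik}-w_{jl}}+\frac12\Big)
-\delta_{i,j+1}\Big(\frac{w_{ik}}{t_jw_{jl}-w_{ik}}+\frac12\Big).
\end{equation}
\end{lem}

\begin{proof}
The formulas for $w_{ik}$ and $y_{ik}$ define invariant functions on an open subset of the product of the pieces. So their brackets are sums of contributions from the pieces.

We have $dw_{ik}=\tr(\Pi_{ik}\,dB_2^{(i)})$. By \eqref{Eq:M2}, the vector field $H_{w_{ik}}$ is the action of $-w_{ik}\Pi_{ik}$ at the vertex $2$ of the $i$-th triangle. As all the $\nabla_sw_{ik}$ vanish, this gives the first two formulas.

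Assume that we are not in the exceptional case. The covector $dy_{ik}$ is the sum of
\begin{itemize}
\item $\theta_{ik}=d(\gamma\Pi_{ik}a)$ on the $i$-th triangle, where $\gamma=b^{(i+1)}C^{(i)}$ is held constant;
\item $\theta'_{ik}=db\,\beta$ on the $(i+1)$-st triangle, where $\beta=C^{(i)}\Pi_{ik}a^{(i)}$;
\item terms of the form $\tr(\xi\,dC)$.
\end{itemize}
The last terms do not contribute because $\dgal{C,C}=0$. Likewise $\br{\theta'_{ik},\theta'_{il}}=0$. Two kinds of terms remain.

First, take $k\ne l$ and drop the index $i$. The formula for the derivative of a spectral projector gives
\begin{equation}\label{Eq:xik}
\theta_k=\gamma\Pi_k\,da+\tr(\xi_k\,dB_2),\qquad\xi_k=\sum_{m\neq k}\frac{\Pi_ma\gamma\Pi_k+\Pi_ka\gamma\Pi_m}{w_k-w_m}.
\end{equation}
The vector field $H^a_{\gamma\Pi_k}$ sends $a$ to $y_ka$ and $B_2$ to $w_ka\gamma\Pi_k$. The vector field $H^{B_2}_{\xi_k}$ sends $\Pi_la$ to $-w_l\xi_k\Pi_la$. Hence
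\[
\br{\theta_k,\theta_l}=y_ky_l\Big(1+\frac{w_k}{w_l-w_k}+\frac{w_l}{w_l-w_k}\Big)=\frac{2w_l}{w_l-w_k}\,y_ky_l.
\]
Its skew-symmetric part is the first term of \eqref{Eq:yy}.

Second, take $j=i+1$ and work on the $j$-th triangle, with $\theta'_{ik}=db\,\beta$ and $\theta_{jl}=d(\gamma\Pi_{jl}a)$. By \eqref{Eq:inter}, we have $B_1\beta=t_iw_{ik}\beta$. So \eqref{Eq:rel} gives $(t_iw_{ik}-w_{jl})\,\gamma\Pi_{jl}A\beta=y_{ik}y_{jl}$, and
\[
\br{\theta'_{ik},\theta_{jl}}=\gamma\Pi_{jl}B_2A\beta=\frac{w_{jl}}{t_iw_{ik}-w_{jl}}\,y_{ik}y_{jl}.
\]
For this pair only the vertex $0$ contributes to \eqref{Eq:D}, whose right-hand side is $-y_{ik}y_{jl}$. So the skew-symmetric part is obtained by adding $\frac12y_{ik}y_{jl}$. This is the second term of \eqref{Eq:yy}. The third follows by skew-symmetry.

In the exceptional case, put $\hat A=AC$. The component of $dy_k$ on the triangle is $\tr(C\Pi_k\,dA)+\tr(\xi_k\,dB_2)$, where $a\gamma$ is replaced by $\hat A$ in \eqref{Eq:xik}. The vector field $H^A_{C\Pi_k}$ fixes $A$ and sends $B_2$ to $w_k\hat A\Pi_k$. The vector field $H^{B_2}_{\xi_k}$ sends $\Pi_lA$ to $-w_l\xi_k\Pi_lA$. So, in an eigenbasis of $B_2$,
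\[
\br{y_k,y_l}=\frac{w_l+w_k}{w_l-w_k}\,\hat A_{kl}\hat A_{lk}.
\]
By \eqref{Eq:rel}, we have $(w_l-w_k)\hat A_{kl}=a_k(bC)_l$ for all $k,l$. In particular $a_k(bC)_k=0$, and hence $\hat A_{kl}\hat A_{lk}=0$ for $k\ne l$.
\end{proof}

\begin{thm}\label{Thm:Coul}
For every balanced diagram, the isomorphism $\cM\simeq\cM_C$ of Theorem \ref{Thm:NY} carries $\pi^\fus$ to $\pi_C$.
\end{thm}

\begin{proof}
It suffices to compare the brackets in the coordinates $(w_{ik},y_{ik})$. The exceptional case is immediate from Lemma \ref{Lem:coord}. In the other cases, $\pi$ and $\pi_C$ agree when one argument is some $w_{jl}$. For $(i,k)\neq(j,l)$, formulas \eqref{Eq:can} and \eqref{Eq:GKLO} give
\[
\frac{\pi_C(y_{ik},y_{jl})}{y_{ik}y_{jl}}=\frac{\partial\log g_{jl}}{\partial\log w_{ik}}-\frac{\partial\log g_{ik}}{\partial\log w_{jl}}.
\]
This is the right-hand side of \eqref{Eq:yy} without the two constants $\frac12$. With $\partial_i=\sum_ky_{ik}\,\partial/\partial y_{ik}$, we get
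\begin{equation}\label{Eq:diff}
\pi=\pi_C+\tfrac12\sum_{i\in\Z/n}\partial_i\wedge\partial_{i+1}.
\end{equation}
The $i$-th framing line acts with weight $1$ on $b^{(i)}$ and $-1$ on $a^{(i)}$, so $\vartheta_i=\partial_{i-1}-\partial_i$. Therefore
\[
\sum_{1\le i<j\le n}\vartheta_i\wedge\vartheta_j=\sum_{j=1}^n(\partial_0-\partial_{j-1})\wedge(\partial_{j-1}-\partial_j)=\sum_{j=1}^n\partial_{j-1}\wedge\partial_j.
\]
Comparing \eqref{Eq:diff} with \eqref{Eq:pifus} gives $\pi^\fus=\pi_C$.
\end{proof}

\begin{cor}\label{Cor:mirror}
Suppose that Hanany--Witten transitions turn a balanced diagram, with at least one mark $\circ$, into a cobalanced one. Then the resulting isomorphism from $\cM_C$ to the multiplicative quiver variety \eqref{Eq:mpa} is Poisson, where the latter has Van den Bergh's bracket for the quiver in which all the framing arrows start at a single vertex.
\end{cor}

\begin{proof}
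Compose the isomorphisms of Theorems \ref{Thm:Coul}, \ref{Thm:HW} and \ref{Thm:cobal}. The last two preserve $\pi$ and the $\vartheta_i$, so they preserve $\pi^\fus$. On the quiver variety, $\pi^\fus$ is by construction the bracket for a single framing vertex, at which the arrows are ordered like the marks $\times$.
\end{proof}

\subsection{Open problems}

\begin{prob}
Quantise the bracket \eqref{Eq:main}. Does the Hanany--Witten transition lift to an isomorphism between quantised $K$-theoretic Coulomb branches and quantised multiplicative quiver varieties?
\end{prob}

\begin{prob}
Find the mixed spaces that describe elliptic Coulomb branches of affine type $A$.
\end{prob}

\appendix

\section{The unfused bracket}

One could hope to absorb the last term of \eqref{Eq:diff} by a different choice of isomorphism, as in Remark \ref{Rem:norm}, or by rescaling the bracket. The factor $\frac12$ prevents this.

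\begin{prop}\label{Pr:no}
Consider a diagram with $n\ge3$ marks $\times$, in which all the spaces have dimension $1$. It is both balanced and cobalanced. For every $c\in\C^\times$, there is no birational Poisson isomorphism between $(\cM,\pi)$ and $(\cM_C,c\,\pi_C)$.
\end{prop}

\begin{proof}
The functions $(w_i,u_i)$ identify both varieties birationally with the torus $(\C^\times)^{2n}$. By \eqref{Eq:can} and \eqref{Eq:diff}, the two symplectic forms are, up to a common sign,
\[
\omega_C=\sum_id\log w_i\wedge d\log u_i,\qquad\omega=\omega_C+\tfrac12\sum_id\log w_i\wedge d\log w_{i+1}.
\]
Every dense Zariski open subset $U$ of the torus contains a translate of the compact torus. Indeed, take a nonzero Laurent polynomial that vanishes outside $U$, and choose the radii so that one of its monomials dominates the others. So the integral homology of $U$ surjects onto that of the torus. Hence a translation-invariant form has the same group of periods on $U$ as on the whole torus.

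As $n\ge3$, these groups are $(2\pi\mathrm i)^2\Z$ for $\omega_C$ and $\frac12(2\pi\mathrm i)^2\Z$ for $\omega$. A birational Poisson isomorphism would identify $\omega$ with $c^{-1}\omega_C$ on dense open subsets. This forces $c=\pm2$. On the other hand, $\omega^n=\omega_C^n$, and this form has a nonzero cyclic group of periods. This forces $c^n=\pm1$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} A.~Alekseev, H.~Bursztyn and E.~Meinrenken, \emph{Pure spinors on Lie groups}, Ast\'erisque 327 (2009), 131--199.

\bibitem{AKSM} A.~Alekseev, Y.~Kosmann-Schwarzbach and E.~Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002), 3--29.

\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998), 445--495.

\bibitem{Art} S.~Arthamonov, \emph{Modified double Poisson brackets}, J. Algebra 492 (2017), 212--233.

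\bibitem{AH} G.~Arutyunov and L.~Hardi, \emph{Spin Ruijsenaars--Schneider models are Coulomb branches}, arXiv:2603.03048.

\bibitem{Ba} A.~B\u alibanu, \emph{Steinberg slices and group-valued moment maps}, Adv. Math. 402 (2022), 108344.

\bibitem{BEF} A.~Braverman, P.~Etingof and M.~Finkelberg, \emph{Cyclotomic double affine Hecke algebras}, with an appendix by H.~Nakajima and D.~Yamakawa, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020); arXiv:1611.10216.

\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018), 1071--1147.

\bibitem{CF17} O.~Chalykh and M.~Fairon, \emph{Multiplicative quiver varieties and generalised Ruijsenaars--Schneider models}, J. Geom. Phys. 121 (2017), 413--437.

\bibitem{CF20} O.~Chalykh and M.~Fairon, \emph{On the Hamiltonian formulation of the trigonometric spin Ruijsenaars--Schneider system}, Lett. Math. Phys. 110 (2020); arXiv:1811.08727.

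\bibitem{Ch} S.~Cherkis, \emph{Instantons on gravitons}, Comm. Math. Phys. 306 (2011), 449--483.

\bibitem{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006), 180--208.

\bibitem{Fa} M.~Fairon, \emph{Modified double brackets and a conjecture of S.~Arthamonov}, Commun. Math. 33 (2025), no.~3, Paper No.~5.

\bibitem{FR} M.~Finkelberg and L.~Rybnikov, \emph{Quantization of Drinfeld zastava in type $A$}, J. Eur. Math. Soc. 16 (2014), 235--271.

\bibitem{FT} M.~Finkelberg and A.~Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. 330, Birkh\"auser, 2019, 133--304.

\bibitem{GG} M.~Goncharov and V.~Gubarev, \emph{Double Lie algebras of a nonzero weight}, Adv. Math. 409 (2022), 108680.

\bibitem{LS} D.~Li-Bland and P.~\v Severa, \emph{Moduli spaces for quilted surfaces and Poisson structures}, Doc. Math. 20 (2015), 1071--1135.

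\bibitem{MT} G.~Massuyeau and V.~Turaev, \emph{Quasi-Poisson structures on representation spaces of surfaces}, Int. Math. Res. Not. (2014), 1--64.

\bibitem{NT} H.~Nakajima and Y.~Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. 23 (2017), 2553--2633.

\bibitem{Ta} Y.~Takayama, \emph{Nahm's equations, quiver varieties and parabolic sheaves}, Publ. Res. Inst. Math. Sci. 52 (2016), 1--41.

\bibitem{VdB1} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008), 5711--5769.

\bibitem{VdB2} M.~Van den Bergh, \emph{Non-commutative quasi-Hamiltonian spaces}, Contemp. Math. 450 (2008), 273--299.

\bibitem{Ya} D.~Yamakawa, \emph{Geometry of multiplicative preprojective algebra}, Int. Math. Res. Pap. (2008); arXiv:0710.2649.

\end{thebibliography}

\end{document}
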